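# A short proof of the Randecker–Tiozzo cusp excursion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a nonuniform lattice in $\operatorname{Isom}(\mathbb H^N)$, Randecker and Tiozzo proved that the $k$-th cusp excursion has a finite time average along rays typical for a hitting measure, while the $(N-1)$-th has an infinite time average along Lebesgue-typical rays. We give a short proof, based on one stopping-time inequality summed over all horoballs. It needs only a finite $k$-th moment in the word metric, so it also removes the exponential moment hypothesis of the original theorem.

## 1. Introduction

Let $N\ge2$, and let $\Gamma<\operatorname{Isom}(\mathbb H^N)$ be a discrete group such that $M=\Gamma\backslash\mathbb H^N$ is noncompact and has finite volume. Torsion is allowed. Let $\mathcal H$ be a $\Gamma$-invariant family of closed horoballs with disjoint interiors, projecting to the cusps of $M$.

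Geodesics have unit speed. We consider only rays that do not end at the centre of a horoball of $\mathcal H$; this excludes countably many endpoints. If a ray $\gamma$ starts outside $H\in\mathcal H$ and meets it, its *excursion* $E(\gamma,H)$ is the distance along $\partial H$ between the entry and exit points. For real $k\ge1$, put
$$
\mathcal E^{(k)}(\gamma,t)=\sum_{H\cap\gamma[0,t]\ne\emptyset}E(\gamma,H)^k,
\qquad
\rho^{(k)}(\gamma)=\lim_{t\to\infty}\frac{\mathcal E^{(k)}(\gamma,t)}{t}.
$$
Horoballs containing $\gamma(0)$, of which there are at most two, are omitted from the sum.

Let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup. Let $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$, and let $\nu$ be the hitting measure of this walk on $\partial\mathbb H^N$. Write $\lambda$ for Lebesgue measure on $\partial\mathbb H^N$, and $\|g\|$ for word length with respect to a finite generating set.

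**Theorem.**

1. *Let $k\ge1$ be real, and suppose that $\sum_g\mu(g)\|g\|^k<\infty$. There is a constant $\rho<\infty$ such that, for $\nu$-almost every $\xi$, every ray $\gamma$ ending at $\xi$ has $\rho^{(k)}(\gamma)=\rho$.*
2. *For $\lambda$-almost every $\xi$, every ray $\gamma$ ending at $\xi$ has $\rho^{(N-1)}(\gamma)=\infty$.*

Taking $k=N-1$ gives the following.

**Corollary.** *If $\sum_g\mu(g)\|g\|^{N-1}<\infty$, then $\nu$ and $\lambda$ are mutually singular.*

### Previous results

Randecker and Tiozzo [RT, Theorem 1] proved part 2. They proved part 1 for $k>1$ under two stronger hypotheses: a finite word moment of some order $k'>k$, and a finite exponential moment in the relative (coned-off) metric. They deduced singularity for $N\ge3$ under the corresponding hypotheses [RT, Theorem 2]. They also suggested that Gouëzel's estimates [Go] might remove the exponential moment. I know of no other proof of their excursion theorem.

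For $N=2$, the corollary is due to Guivarc'h–Le Jan [GL] for modular surfaces and to Gadre–Maher–Tiozzo [GMT] in general; see also Bénard [B1]. In all dimensions, singularity also follows from relative Ancona inequalities [GGPY, GT], under a superexponential word moment. The recent advances [B2, KT, Bo] concern finitely supported walks on cocompact lattices.

### What is new

The main contribution is a simpler proof, and the weaker hypotheses are a by-product. The proof in [RT] has two long steps, and we replace both.

* **Finiteness.** In [RT], a return time is controlled by applying the exponential deviation theorems of [Su] and [BMSS] to the coned-off space. We use neither that space nor any rate of decay. We use the stopping-time inequality (2) below, whose only inputs are thin triangles, independence, and convergence of the walk to a point with non-atomic law.
* **Changing the ray.** In [RT], asymptotic geodesics are compared through six preparatory lemmas, a case analysis and an auxiliary exponent. We write the excursion as a function of the depth reached in the horoball. Depth is 1-Lipschitz, so the comparison reduces to uniform continuity (Lemma 4).

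The stopping argument adapts the classical inequalities of Ottaviani and Hoffmann-Jørgensen [HJ] for sums of independent variables; see [KR] for metric semigroups. Sisto [Si] studied large peripheral projections for finitely supported walks. From [RT] we keep the use of the two-sided walk and, in part 2, the choice of test function.

### Quoted results

Besides Birkhoff's theorem for nonnegative functions, where the mean may be infinite, we use three classical facts. All three are also used in [RT]. Let $o\in\mathbb H^N$.

* **(A)** Almost surely $w_no$ converges to a point $\xi\in\partial\mathbb H^N$, and the law $\nu$ of $\xi$ has no atoms [MT, Theorem 1.1].
* **(B)** If $\mathbb E\,d(o,g_1o)<\infty$, there is $\ell>0$ such that almost surely $d(w_no,\gamma(\ell n))/n\to0$ for one, hence every, ray $\gamma$ ending at $\xi$. See [MT, Theorem 1.2] for positivity and [KM] for tracking.
* **(C)** The geodesic flow on $\Gamma\backslash T^1\mathbb H^N$ is ergodic for the finite Liouville measure [Ho].

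## 2. Depth

For $H\in\mathcal H$, let $c_H\in\partial\mathbb H^N$ be its centre. Let $b_H$ be the signed distance to $\partial H$, positive inside $H$. In upper half-space coordinates with $H=\{y\ge1\}$, we have $b_H=\log y$. The function
$$h=\max\big(0,\ \sup_H b_H\big)$$
is $\Gamma$-invariant and 1-Lipschitz. It equals $b_H$ on $H$ and vanishes outside the horoballs. Fix a point $o$ with $h(o)=0$.

The *depth* of a geodesic segment or ray $\gamma$ in $H$ is $p_H(\gamma)=\sup_\gamma b_H$. For the segment $[u,v]$ we write $p_H(u,v)$. We need three elementary facts.

**(G1)** Suppose a ray $\gamma$ starts outside $H$ and meets it. Let $p=p_H(\gamma)$, attained at time $s$. In the coordinates above, $\gamma$ lies on a semicircle of radius $e^p$. Hence
$$
b_H(\gamma(t))=p-\log\cosh(t-s),\qquad E(\gamma,H)=2\sqrt{e^{2p}-1}.
$$

**(G2)** A segment of length $L$ meets at most $K(1+L)$ horoballs, where $K$ depends only on $N$. Indeed, each horoball meeting a ball $B(z,1)$ contains an open unit ball lying in $B(z,3)$, and these unit balls are disjoint.

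**(G3)** Each side of a triangle in $\mathbb H^N$ lies within distance $1$ of the union of the other two. Hence
$$p_H(u,w)\le1+\max\{p_H(u,v),\,p_H(v,w)\}.$$

Fix $k\ge1$. For $g\in\Gamma$, define
$$
W(g)=\sum_{H:\ p_H(o,go)>1}e^{k\,p_H(o,go)}.
$$
The next lemma is a form of the familiar comparison between excursions and word length (compare [GMT]).

**Lemma 1.** *There is a constant $C$ such that $W(g)\le C\|g\|^k$ for all $g\in\Gamma$.*

*Proof.* Let $A$ be the largest distance by which a generator moves $o$. A shortest word for $g$ gives a piecewise geodesic path from $o$ to $go$, of length at most $A\|g\|$, on which $h\le A$.

Let $\gamma$ be a line with $\gamma(0)=o$ and $\gamma(L)=go$, and project the path orthogonally to $\gamma$. The image covers $\gamma[0,L]$. At a point of the path at distance $D$ from $\gamma$, the projection has derivative of norm $1/\cosh D$, and the image point has $h\le A+D$. Since $e^{A+D}/\cosh D\le2e^A$,
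$$
\int_0^Le^{h(\gamma(t))}\,dt\le2e^AA\|g\|.
$$

Suppose $p=p_H(o,go)>1$. Along the part of the segment inside $H$, the function $h$ climbs from $0$ to $p$ at speed at most $1$. This part therefore contributes at least $e^p-1\ge e^p/2$ to the integral. As $k\ge1$,
$$
W(g)\le\Big(\sum_{H:\ p_H(o,go)>1}e^{p_H(o,go)}\Big)^k\le\big(4e^AA\|g\|\big)^k.\qquad\square
$$

## 3. The stopping-time estimate

In Sections 3 and 4, assume that $\mathbb E\|g_1\|^k<\infty$. Then $\mathbb E\,d(o,g_1o)<\infty$ as well. Write $x_n=w_no$, so that $x_0=o$ and $h(x_n)=0$.

The next lemma is an instance of the decay of shadows in [MT, Section 5]. We prove it directly from (A).

**Lemma 2.** *For every $\varepsilon>0$ there is an integer $r_0\ge1$ such that*
$$\mathbb P\big(p_H(o,x_m)>r_0\big)\le\varepsilon\qquad\text{for all }H\in\mathcal H\text{ and }m\ge0.$$

*Proof.* Use the ball model centred at $o$. For $r>0$ we claim that
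$$
p_H(o,y)>r\quad\Longrightarrow\quad|y-c_H|\le4e^{-r}.\tag{1}
$$
The horoball $\{b_H\ge r\}$ is at distance at least $r$ from $o$, so its Euclidean diameter is at most $1-\tanh(r/2)\le2e^{-r}$. If a point $z$ of the radial segment $[o,y]$ lies in it, then $|y-z|\le1-|z|\le|z-c_H|\le2e^{-r}$. This proves (1).

If the lemma fails, there are $H_j$ and $m_j$ such that each event $\{p_{H_j}(o,x_{m_j})>j\}$ has probability greater than $\varepsilon$. Pass to a subsequence along which $c_{H_j}\to c\in\partial\mathbb H^N$. With probability at least $\varepsilon$, infinitely many of these events occur. In that case $c$ is an accumulation point of the sample path by (1), so $\xi=c$. Thus $\nu(\{c\})\ge\varepsilon$, contradicting (A). $\square$

**Proposition 3.** $\mathbb E\,W(w_n)=O(n)$.

*Proof.* For integers $n,r\ge1$, let
$$F_n(r)=\mathbb E\,\#\{H\in\mathcal H:\ p_H(o,x_n)>r\}.$$
Put $\varepsilon=e^{-3k}/4$, and take $r_0$ from Lemma 2. We claim that
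$$
F_n(r+3)\le nF_1(r)+2\varepsilon F_n(r)\qquad(r\ge r_0).\tag{2}
$$
The idea is that a deep excursion either comes from a single step or requires the walk to go deep into the same horoball twice.

Fix $H$, and write $p(i,j)=p_H(x_i,x_j)$. Let $\tau$ be the first $i$ with $p(0,i)>r+1$. We have $\tau\ge1$ because $p(0,0)\le0$. Let
$$B=\{\tau\le n\ \text{ and }\ p(\tau,n)>r\}.$$
The event $\{\tau=i\}$ and the horoball $w_i^{-1}H$ are determined by $g_1,\dots,g_i$, while
$$p(i,n)=p_{w_i^{-1}H}(o,\,g_{i+1}\cdots g_no).$$
Independence and Lemma 2 therefore give $\mathbb P(B)\le\varepsilon\,\mathbb P(\tau\le n)$.

If $\tau\le n$ and $B$ fails, then $p(0,\tau)>r+1$ and $p(\tau,n)\le r$, so $p(0,n)>r$ by (G3). Hence $(1-\varepsilon)\mathbb P(\tau\le n)\le\mathbb P(p(0,n)>r)$. Since $\varepsilon\le1/2$, we get
$$\mathbb P(B)\le2\varepsilon\,\mathbb P\big(p(0,n)>r\big).$$

Now suppose that $p(0,n)>r+3$. Then $\tau\le n$, and two applications of (G3) give
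$$\max\{p(0,\tau-1),\ p(\tau-1,\tau),\ p(\tau,n)\}>r+1.$$
The first entry is at most $r+1$ by the definition of $\tau$. So either $p(\tau-1,\tau)>r$ or $B$ occurs. Thus
$$
\mathbb P\big(p(0,n)>r+3\big)\le\sum_{i=1}^n\mathbb P\big(p(i-1,i)>r\big)+2\varepsilon\,\mathbb P\big(p(0,n)>r\big).
$$
Sum over $H$. Since $\mathcal H$ is $\Gamma$-invariant, each of the $n$ steps contributes $F_1(r)$. This proves (2).

Put $S_n=\sum_{r\ge1}e^{kr}F_n(r)$. For $p>1$, the geometric sum $\sum_{1\le r<p}e^{kr}$ lies between $e^{k(p-1)}$ and $2e^{kp}$. Hence
$$e^{-k}\,\mathbb E\,W(w_n)\le S_n\le2\,\mathbb E\,W(w_n).$$
In particular $S_n<\infty$, by Lemma 1 and $\|w_n\|\le\sum_{i\le n}\|g_i\|$.

Multiply (2) by $e^{k(r+3)}$ and sum over $r\ge r_0$. By the choice of $\varepsilon$,
$$
S_n\le\sum_{r=1}^{r_0+2}e^{kr}F_n(r)+e^{3k}nS_1+\tfrac12S_n.
$$
By (G2), $F_n(r)\le K\big(1+n\,\mathbb E\,d(o,x_1)\big)$. Subtracting $\frac12S_n$ gives $S_n=O(n)$. $\square$

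## 4. Proof of part 1

Call a ray $\gamma$ *shallow* if $h(\gamma(t))/t\to0$. By (B), and since $h(x_n)=0$, almost surely every ray ending at $\xi$ is shallow. In this section we write $\mathcal E=\mathcal E^{(k)}$.

**Lemma 4.** *Let $\gamma$ be a shallow ray.*

*(a) Let $\varepsilon>0$. For all large $t$, the ray attains its depth in every horoball counted in $\mathcal E(\gamma,t)$ by time $(1+\varepsilon)t$.*

*(b) If a ray $\gamma'$ has the same endpoint, then $\mathcal E(\gamma,t)/t$ and $\mathcal E(\gamma',t)/t$ have the same upper limit and the same lower limit.*

*Proof.* (a) Suppose $\gamma(u)\in H$ with $u\le t$, and the depth is attained at time $s$. By (G1), $\log\cosh(s-u)\le h(\gamma(s))$. Hence $s\le t+h(\gamma(s))+\log2$, and (a) follows because $h(\gamma(s))/s\to0$.

(b) Deleting an initial segment of a ray changes neither limit, so we may assume that $d(\gamma(t),\gamma'(t))\to0$. By (G1), $E(\gamma,H)^k=\varphi(p_H(\gamma))$, where
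$$\varphi(p)=2^k\max(e^{2p}-1,\,0)^{k/2}.$$
The function $\log(1+\varphi)$ is uniformly continuous on $\mathbb R$: it is continuous, vanishes for $p\le0$, and differs from $kp+k\log2$ by a quantity tending to $0$ as $p\to\infty$. So, given $\varepsilon>0$, there is $\eta>0$ such that
$$\varphi(p)\le(1+\varepsilon)\,\varphi(p-\eta)+\varepsilon\qquad\text{for all }p.$$

Let $\gamma$ attain its depth $p\ge0$ in $H$ at time $s$. For all but finitely many such $H$, we have $\gamma'(0)\notin H$ and $d(\gamma(s),\gamma'(s))\le\eta$, so that $b_H(\gamma'(s))\ge p-\eta$. Then either $\varphi(p-\eta)=0$, or $\gamma'(s)\in H$ and $E(\gamma',H)^k\ge\varphi(p-\eta)$. Summing over $H$, and using (a) and (G2), we obtain for large $t$
$$
\mathcal E(\gamma,t)\le(1+\varepsilon)\,\mathcal E\big(\gamma',(1+\varepsilon)t\big)+\varepsilon K(1+t)+O(1).
$$
Divide by $t$, let $t\to\infty$, and then let $\varepsilon\to0$. Since $\gamma'$ is also shallow, the roles of the two rays can be exchanged. $\square$

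**The limit exists.** Extend $(g_i)$ to an independent sequence with law $\mu$ indexed by $\mathbb Z$. Define $w_0=1$, $w_i=w_{i-1}g_i$ and $x_i=w_io$ for all $i\in\mathbb Z$. By (A) for the reflected measure $g\mapsto\mu(g^{-1})$, the points $x_{-n}$ converge to a boundary point $\xi^-$, which is independent of $\xi$. Both laws are non-atomic. So almost surely $\xi^-\ne\xi$, and neither is the centre of a horoball of $\mathcal H$.

Let $\sigma$ be the line from $\xi^-$ to $\xi$. Let $\sigma(t_i)$ be the orthogonal projection of $x_i$ to it, parametrized so that $t_0=0$. Then $t_i\to-\infty$ as $i\to-\infty$. Also $t_n/n\to\ell$ as $n\to+\infty$, by (B) and because the projection is 1-Lipschitz. Hence
$$T_n=\max_{i\le n}t_i$$
is finite and nondecreasing in $n$, and $T_n/n\to\ell$.

Let $Z_n$ be the sum of $E(\sigma,H)^k$ over the horoballs that $\sigma$ enters during $(T_{n-1},T_n]$. The shift $(g_i)\mapsto(g_{i+1})$ replaces $x_i$ by $g_1^{-1}x_{i+1}$, and $\sigma$ by $g_1^{-1}\sigma$ with a new time origin. It therefore replaces $Z_n$ by $Z_{n+1}$. The shift is ergodic, so Birkhoff's theorem gives, for the ray $\sigma^+=\sigma|_{[0,\infty)}$,
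$$
\frac{\mathcal E(\sigma^+,T_n)-\mathcal E(\sigma^+,T_0)}{n}=\frac{Z_1+\dots+Z_n}{n}\longrightarrow\mathbb EZ_1\in[0,\infty]
$$
almost surely. Since $\mathcal E(\sigma^+,t)$ is nondecreasing in $t$ and $T_n/n\to\ell>0$, it follows that
$$\rho^{(k)}(\sigma^+)=\rho:=\mathbb EZ_1/\ell.$$
By Lemma 4(b), almost surely $\rho^{(k)}(\gamma)=\rho$ for every ray $\gamma$ ending at $\xi$.

**The limit is finite.** Let $\gamma$ be the ray from $o$ to $\xi$. In the triangle with vertices $o$, $\gamma(\ell n)$ and $x_n$, the side $[\gamma(\ell n),x_n]$ has length sublinear in $n$, by (B). So for large $n$, thinness puts $\gamma[0,\ell n/2]$ within distance $1$ of $[o,x_n]$.

By Lemma 4(a), for large $n$ every horoball counted in $\mathcal E(\gamma,\ell n/3)$ therefore has $p_H(\gamma)\le p_H(o,x_n)+1$. By (G1), its excursion is at most $2e^{p_H(o,x_n)+1}$. By (G2), those with $p_H(o,x_n)\le1$ contribute $O(n)$ in total. Thus
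$$\mathcal E(\gamma,\ell n/3)\le(2e)^k\,W(w_n)+O(n).$$
By Proposition 3 and Fatou's lemma, $\liminf_nW(w_n)/n<\infty$ almost surely. Hence $\rho<\infty$. $\square$

## 5. Proof of part 2

Put $k=N-1$ and $f=e^{kh}$, which is a function on $M$. Choose coordinates in which $H=\{y\ge1\}$ belongs to $\mathcal H$, and let $\Delta\subset\mathbb R^{N-1}$ be a fundamental domain for its stabilizer. Then
$$\int_Mf\,d\mathrm{vol}\ge\operatorname{vol}(\Delta)\int_1^\infty y^{N-1}\,\frac{dy}{y^N}=\infty.$$
By (C) and Birkhoff's theorem, the ray $\gamma$ defined by almost every unit tangent vector satisfies
$$\frac1t\int_0^tf(\gamma(u))\,du\longrightarrow\infty.\tag{3}$$
Two rays with the same endpoint stay a bounded distance apart, and $\log f$ is Lipschitz. So (3) depends only on the endpoint of $\gamma$. Since all visual measures are equivalent to $\lambda$, Fubini's theorem shows that, for $\lambda$-almost every $\xi$, every ray ending at $\xi$ satisfies (3).

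If such a ray enters $H$ and reaches depth $p$, then (G1) gives
$$
\int_{\gamma\cap H}f\le e^{kp}\int_{-\infty}^\infty\frac{du}{\cosh u}
=\pi\Big(1+\frac{E(\gamma,H)^2}{4}\Big)^{k/2}
\le2^k\pi\big(1+E(\gamma,H)^k\big).
$$
Outside the horoballs $f=1$. Hence, by (G2),
$$
\int_0^tf(\gamma(u))\,du\le t+2^k\pi\big(K(1+t)+\mathcal E^{(k)}(\gamma,t)\big)+O(1),\tag{4}
$$
where $O(1)$ accounts for horoballs containing $\gamma(0)$. Together, (3) and (4) give $\rho^{(N-1)}(\gamma)=\infty$. $\square$

**Remark (the midpoint convention).** We have used the definition of $\mathcal E^{(k)}$ with which [RT, Theorem 1] is stated. Section 3 of [RT] instead counts an excursion only once its midpoint, which is its deepest point, has been reached. The theorem also holds with that convention.

For part 1 this follows from Lemma 4(a). For part 2, let $f_R=f\,\mathbf 1_{\{h\le R\}}$ for integers $R\ge1$. By (G1), a ray spends time at most $2(R+1)$ in $\{0\le b_H\le R\}$, so an unfinished excursion contributes $O_R(1)$ to the integral of $f_R$. Thus (4) holds for $f_R$ with the midpoint convention and error $O_R(1)$. Moreover, $f_R(z)\ge e^{-k}f_{R-1}(z')$ whenever $d(z,z')\le1$. The argument for (3) then shows that the time average of $f_R$ along $\gamma$ has lower limit at least $e^{-k}\operatorname{vol}(M)^{-1}\int_Mf_{R-1}$. Now let $R\to\infty$.
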